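\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\iso{\buildrel \sim\over\to}
\def\CF{{\mathcal{F}}}
\def\CG{{\mathcal{G}}}
\def\CH{{\mathcal{H}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CQ{{\mathcal{Q}}}
\def\CR{{\mathcal{R}}}
\def\BA{{\mathbf{A}}}
\def\BB{{\mathbf{B}}}
\def\BF{{\mathbf{F}}}
\def\BG{{\mathbf{G}}}
\def\BP{{\mathbf{P}}}
\def\BQ{{\mathbf{Q}}}
\def\BT{{\mathbf{T}}}
\def\BU{{\mathbf{U}}}
\def\BZ{{\mathbf{Z}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Coxeter orbits and additive polynomials}
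\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonnaf\'e and Rouquier that the
Deligne-Lusztig variety of a Coxeter element, in a split group of type $A$,
provides the splendid Rickard equivalence predicted by Brou\'e. The absence of
self-extensions follows from Artin's vanishing theorem, applied to spaces of
pairs of additive polynomials. The endomorphism algebra is then found by
counting fixed points. No cohomology group of the variety has to be computed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Theorem 4.6]{BonRou2}, Bonnaf\'e and Rouquier settled the geometric
form of Brou\'e's abelian defect group conjecture for a split group $G$ of type
$A_{n-1}$ over $\BF_q$ and a prime $\ell$ modulo which $q$ has order $n$. Their
theorem concerns the cohomology complex $C$ of the Deligne-Lusztig variety $Y$
of a Coxeter element. It says that $C$ defines a splendid Rickard equivalence
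between the sum of the $\ell$-blocks of $G$ of positive defect and the group
algebra of the normalizer $N$ of a Coxeter torus $T$. This note gives a short
proof (Theorem \ref{main}). It covers all those blocks and all isogeny types,
and the coefficient ring can be $\BZ_\ell$.

\medskip
Brou\'e's conjecture \cite{Br} asks for a derived equivalence between a block
with abelian defect group and its Brauer correspondent. To obtain one from $C$,
one must show that $C$ has no self-extensions, and one must enlarge the action
of $T$ to an action of $N$. Rouquier \cite{Rou} did this for curves. The proof
in \cite{BonRou2} rests on a description of a quotient of $Y$ by means of
Artin-Schreier curves, on Gelfand-Graev modules and the lifting of cuspidal
modules, on Lusztig's determination of the cohomology in characteristic $0$
\cite{Lu}, and on the Jordan decomposition of \cite{BonRou1}. Dudas
\cite{Du1,Du2} and Dudas and Rouquier \cite{DuRou} treated the principal blocks
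of the other types, in good characteristic, by controlling the torsion in the
cohomology and determining the Brauer trees.

Recently, Eteve \cite{Et} proved in all types that the complex attached to a
suitable root of the full twist has no self-extensions. He uses the free
monodromic Hecke category and categorical traces, and he leaves the application
to blocks for later work.

\medskip
Our main step is an elementary proof of this vanishing for the Coxeter variety
of $\SL_n$ (Theorem \ref{vanishing}). The statement is essentially a special
case of Eteve's theorem, but the proof is different. The self-extensions of $C$
are, up to a shift, the cohomology groups of one sheaf on
$G\backslash(Y\times\BP^{n-1})\simeq\BA^{n-1}\times\BP^{n-1}$. A point of this
variety is a pair $(P,Q)$ of additive polynomials, and the sheaf lives on the
locus where $P$ and $Q$ share no non-zero root. That locus does not change when
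multiples of $Q$ are added to $P$. On each of $n$ strata, this removes exactly
enough variables for Artin's theorem to kill the extensions of positive degree.
Duality takes care of the negative degrees.

A count of fixed points then shows that $T$ and the Frobenius endomorphism
generate the endomorphism algebra of $C$, and identifies it with the group
algebra of $N$ (Propositions \ref{basis} and \ref{extension}). We use only
general theorems on \'etale cohomology, Rickard's complex, and the orthogonality
and degree formulas of Deligne and Lusztig.

\medskip
Several ideas are borrowed. Stratifying the quotient of a product by relative
position comes from the proof of the orthogonality formula in \cite{DeLu}. The
use of Lefschetz numbers to study endomorphism algebras goes back to \cite{Lu}
and \cite{BrMi}. The action of $N$ is obtained from the Frobenius endomorphism,
as in \cite{Rou} and \cite{BonRou2}. The passage from a fully faithful functor
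to an equivalence follows Rickard \cite[\S 2]{Ri2}.

\tableofcontents

\section{Preliminaries}

\subsection{Definitions}

\subsubsection{}
Let $\ell$ be a prime and $K$ any finite extension of $\BQ_\ell$, with ring of
integers $\CO$ and residue field $k$. Modules are finitely generated and
complexes of modules are bounded. A star denotes the dual over the coefficient
ring. For finite groups $G$ and $L$, we identify $(\CO G,\CO L)$-bimodules with
$\CO(G\times L)$-modules by the rule $(g,h)m=gmh^{-1}$. We write $\Delta S$ for
the diagonal copy of a common subgroup $S$. An \emph{$\ell$-permutation module}
is a direct summand of a permutation module.

Let $b$ be a central idempotent of $\CO G$ and $D$ a complex of
$(\CO Gb,\CO L)$-bimodules that are projective on each side. Then $D$ induces a
\emph{Rickard equivalence} if $D^*\otimes_{\CO G}D$ and $D\otimes_{\CO L}D^*$
are homotopy equivalent, as complexes of bimodules, to $\CO L$ and $\CO Gb$.
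When $G$ and $L$ have a common Sylow $\ell$-subgroup $S$, the equivalence is
\emph{splendid} if the terms of $D$ are relatively $\Delta S$-projective
$\ell$-permutation modules.

\begin{lemma}
\label{split}
Let $M$ be a complex of $\CO$-free $\CO L$-modules. Assume that $M^i$ is
projective and $H^i(M)=0$ for all $i\ne0$, and that $H^0(M)$ is $\CO$-free. Then
$M$ is the direct sum of $H^0(M)$ and a contractible complex.
\end{lemma}

\begin{proof}
A surjection onto a projective module splits, so the terms of positive degree
can be split off one at a time, starting from the top. The dual of the remaining
complex satisfies the same assumptions, and we repeat the argument.
\end{proof}

\subsubsection{}
Let $q$ be a power of a prime $p\ne\ell$. Varieties are quasi-projective over
$\bar\BF_p$, and Tate twists are ignored. Besides Poincar\'e duality, the
K\"unneth formula and the trace formula, we use the following facts from
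\cite{SGA4}.
\begin{itemize}
\item[(E1)] A finite universal homeomorphism $f$ induces an equivalence of
\'etale sites. In particular $f^!\simeq f^*$ (Expos\'e VIII).
\item[(E2)] If $f$ is smooth of relative dimension $d$, then
$f^!\simeq f^*[2d]$. If $i$ is an immersion of codimension $m$ between smooth
varieties, then $i^!\simeq i^*[-2m]$ on locally constant sheaves (Expos\'es XVI
and XVIII).
\item[(E3)] For an abelian sheaf $\CH$ on $B$ killed by an integer prime to $p$,
we have $H^j(B,\CH)\iso H^j(\BA^m\times B,\pr_2^*\CH)$ (Expos\'e XV).
\item[(E4)] If $B$ is affine and $\CH$ is a constructible sheaf, then
$H^j(B,\CH)=0$ for $j>\dim B$ (Artin's theorem, Expos\'e XIV).
\end{itemize}

\subsubsection{}
\label{rickard}
Let a finite group $L$ act on a variety $V$. Rickard \cite{Ri1} and Rouquier
\cite[\S 2]{Rou} refine $R\Gamma_c(V,\CO)$ to a complex
$\tilde R\Gamma_c(V,\CO)$ of $\ell$-permutation $\CO L$-modules, well defined in
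the homotopy category. It is contravariant for finite equivariant morphisms, and
universal homeomorphisms give homotopy equivalences. We need one more property.
\begin{itemize}
\item[(R)] Let $V_0\subset V$ be a finite $L$-stable set outside which all
stabilizers have order prime to $\ell$. Then the cone of the restriction map
$\tilde R\Gamma_c(V,\CO)\to\CO V_0$ is homotopy equivalent to a complex of
projective modules.
\end{itemize}
This comes from the open-closed triangle in the homotopy category, for which see
\cite[\S 1.2]{DuRou}. That reference works over $k$. This is enough, because a
complex of $\ell$-permutation modules with no contractible summand still has
none after reduction to $k$.

\subsection{Deligne-Lusztig varieties}

\subsubsection{}
Let $\BG$ be a connected reductive group of type $A_{n-1}$ with a split
Frobenius endomorphism $F$ over $\BF_q$, and let $G=\BG^F$. We assume $n\ge2$
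and put $r=n-1$. (For $n=1$, the group $\BG$ is a torus, $Y=G=T$ below, and there
is nothing to prove.) Let $\BT_0$ be a split maximal torus in an $F$-stable
Borel subgroup $\BB_0$ with unipotent radical $\BU_0$. Let $w$ be a Coxeter
element, with a representative $\dot w\in N_G(\BT_0)$. We put
$$Y=Y(\dot w)=\{g\BU_0\in\BG/\BU_0\mid g^{-1}F(g)\in\BU_0\dot w\BU_0\},$$
and we let $X$ be the image of $Y$ in $\BG/\BB_0$.

Choose $g_0\in\BG$ with $g_0^{-1}F(g_0)=\dot w$, and put
$$\BT=g_0\BT_0g_0^{-1},\qquad T=\BT^F,\qquad N=N_G(\BT),\qquad
\nu=g_0\dot wg_0^{-1},\qquad z=\nu^n.$$
The group $N/T$ is cyclic of order $n$, generated by $\nu$, and $z\in T$. The
group $G$ acts on $Y$ on the left, and $T$ acts on the right through
$t\mapsto g_0^{-1}tg_0$. The projection $\pi:Y\to X$ is a $T$-torsor, and
\begin{equation}
\label{twist}
F(gyt)=gF(y)\,\nu^{-1}t\nu\qquad(g\in G,\ y\in Y,\ t\in T).
\end{equation}
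With $c=\dim Z(\BG)$, the orders are
\begin{equation}
\label{orders}
|T|=(q-1)^{c-1}(q^n-1),\qquad |G/T|=q^{nr/2}\prod_{i=1}^r(q^i-1).
\end{equation}

Let $\chi$ be the character of $G$ on $\sum_i(-1)^iH^i_c(Y,K)$. Summing the
orthogonality and degree formulas \cite[Theorems 6.8 and 7.1]{DeLu} over the
characters of $T$ gives
\begin{equation}
\label{DL}
\langle\chi,\chi\rangle_G=|N|,\qquad
\sum_i(-1)^i\Tr(t,H^i_c(Y,K))=(-1)^r|G|_{p'}\,\delta_{t,1}\quad(t\in T).
\end{equation}

\subsubsection{Reductions}
\label{reductions}
Up to homotopy, the complex of bimodules $\tilde R\Gamma_c(Y,\CO)$ depends
neither on $w$ nor on $\dot w$. Indeed, a change of representative amounts to a
right translation by an element of $\BT_0$. Any two Coxeter elements are linked
by cyclic shifts $uv\mapsto vu$ of reduced words. Such a shift gives an
equivariant morphism $Y(\dot u\dot v)\to Y(\dot v\dot u)$ whose composites with
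the opposite shift are Frobenius maps \cite[proof of Theorem 1.6]{DeLu}, so (E1)
applies. Here $g_0$ is replaced by $g_0\dot u$, which does not change $T$.

Let $\iota:\hat\BG=\SL_n\to\BG$ be the simply connected cover of the derived
group, chosen compatibly with $F$ and with the Borel pairs. A hat marks the
objects attached to $\hat\BG$. We take for $\dot w$ the image of the matrix
$$e_1\mapsto e_2\mapsto\cdots\mapsto e_n\mapsto(-1)^re_1,$$
and we take $g_0=\iota(\hat g_0)$. Then $\iota$ identifies $\hat X$ with $X$, and
the induced map $\hat Y\to Y$ gives a $\hat G$-equivariant isomorphism of
$T$-torsors
\begin{equation}
\label{induced}
\hat Y\times_{\hat T}T\iso Y.
\end{equation}

\subsubsection{}
\label{model}
For a column vector $x\in\BA^n$, let $g_x$ be the matrix $(x,Fx,\ldots,F^rx)$,
where $F$ raises the coordinates to the power $q$. Its determinant is non-zero if
and only if the coordinates of $x$ are linearly independent over $\BF_q$
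(Moore's criterion). As in \cite[\S 2.2]{DeLu}, the map $g\hat\BU_0\mapsto ge_1$,
whose inverse is $x\mapsto g_x\hat\BU_0$, gives identifications
$$\hat Y=\{x\in\BA^n\mid\det g_x=1\},\qquad
X=\{[x]\in\BP^r\mid\det g_x\ne0\}.$$
The group $\hat T$ consists of the matrices
$\hat g_0\diag(\lambda,\lambda^q,\ldots,\lambda^{q^r})\hat g_0^{-1}$ with
$\lambda^{1+q+\cdots+q^r}=1$. Such a matrix acts on the right of $\hat Y$ as the
scalar $\lambda$.

\section{Coxeter orbits for $\SL_n$}

\begin{quotation}
\noindent{\bf Notation:} {\it Throughout this section $\BG=\SL_n$, and $Y$ and
$X$ are as in \S\ref{model}. The prime $\ell\ne p$ is arbitrary.}
\end{quotation}

\subsection{The variety $G\backslash Y$}
Let $\CP\simeq\BA^r$ be the space of additive polynomials
$$P(\xi)=\xi^{q^n}-a_r\xi^{q^r}-\cdots-a_1\xi^q-(-1)^r\xi.$$
For $x\in Y$, we can write uniquely $F^nx=a_0x+a_1Fx+\cdots+a_rF^rx$, and
$a_0=(-1)^r$ because $\det F(g_x)=1$. This defines $P_x\in\CP$. The roots of
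$P_x$ are the $q^n$ elements of the $\BF_q$-span of the coordinates of $x$.

The matrix $g_x^{-1}F(g_x)$ is the companion matrix with last column
$(a_0,\ldots,a_r)$. Conversely, if $g^{-1}F(g)$ is such a matrix, with
$g\in\SL_n$, then $g=g_x$ for $x=ge_1$. So $x\mapsto P_x$ is a pull-back of the
Lang map. It is therefore an \'etale $G$-torsor $Y\to\CP$. In particular, $Y$ is
smooth of dimension $r$ and $G$ acts freely on it.

\subsection{The variety $G\backslash(Y\times\BP^r)$}

\subsubsection{}
Put $Z=G\backslash(Y\times\BP^r)$. The map $(x,y)\mapsto(P_x,g_x^{-1}y)$
identifies $Z$ with $\CP\times\BP^r$. The open subset
$Z^\circ=G\backslash(Y\times X)$ carries the $T$-torsor
$G\backslash(Y\times Y)$. Let $\CG$ be the direct image of the constant sheaf $k$
along this torsor, extended by zero to $Z$. In the same way, let $\CF$ be the
extension by zero of $\pi_*k$ from $X$ to $\BP^r$. The pull-back of $\CG$ to
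$Y\times\BP^r$ is $\pr_2^*\CF$.

For $0\le m\le r$, put $d=r-m$ and let $W_m\subset Y\times\BP^r$ be the set of
pairs
$$\bigl(x,\ [F^mx+b_1F^{m+1}x+\cdots+b_dF^rx]\bigr),\qquad
x\in Y,\quad b\in\BA^d.$$
Thus $W_m\simeq Y\times\BA^d$. The varieties
$Z_m=G\backslash W_m\simeq\CP\times\BA^d$ partition $Z$. Each $Z_m$ has
codimension $m$, and $Z_m\cup\cdots\cup Z_r$ is closed. Let $i_m:Z_m\to Z$ be the
inclusion.

\begin{lemma}
\label{transverse}
We have $i_m^!\CG\simeq i_m^*\CG[-2m]$.
\end{lemma}

\begin{proof}
Over $Z^\circ$ the sheaf $\CG$ is locally constant and (E2) applies. It remains
to show that $i_m^!\CG$ vanishes outside $Z^\circ$. This can be checked on the
\'etale cover $W_m$.

The second projection $f:W_m\to\BP^r$ is the composite of the universal
homeomorphism $(x,b)\mapsto(F^mx,b)$ with
$$\psi:Y\times\BA^d\to\BP^r,\qquad
(x,b)\mapsto[x+b_1Fx+\cdots+b_dF^dx].$$
Since $F$ has zero differential, the tangent space of $Y$ at $x$ is the
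hyperplane spanned by $Fx,\ldots,F^rx$. For the same reason, the differential of
$\psi$ along $Y$ is the projection of this hyperplane modulo the line
$\psi(x,b)$. That line is not in the hyperplane, so $\psi$ is smooth of relative
dimension $d$. Let $j$ be the inclusion of $W_m$ in $Y\times\BP^r$. By (E1) and
(E2),
$$j^!\pr_2^*\CF\simeq j^!\pr_2^!\CF[-2r]\simeq f^!\CF[-2r]\simeq f^*\CF[-2m].$$
The last complex vanishes outside $f^{-1}(X)$, as required.
\end{proof}

\subsubsection{}
We now bound the cohomology of each stratum.

\begin{lemma}
\label{stratum}
We have $H^j(Z_m,i_m^*\CG)=0$ for $j>2d$, where $d=r-m$.
\end{lemma}

\begin{proof}
Let $\CQ\simeq\BA^d$ be the space of polynomials
$Q_b(\xi)=\xi+b_1\xi^q+\cdots+b_d\xi^{q^d}$. The map
$$Z_m\to\CP\times\CQ,\qquad(x,b)\mapsto(P,Q)=(P_{F^mx},Q_b)$$
raises the coordinates $a_i$ to the power $q^m$. By (E1), we may use it to
transport $i_m^*\CG$ to $\CP\times\CQ$.

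The coordinates of $F^mx+\cdots+b_dF^rx$ are the images under $Q$ of the
coordinates of $F^mx$. They are independent over $\BF_q$ exactly when $Q$ is
injective on the roots of $P$. Hence $Z_m\cap Z^\circ$ corresponds to the open set
$$\Omega=\{(P,Q)\mid P\text{ and }Q\text{ have no common non-zero root}\}.$$

Let $B\subset\CP\times\CQ$ be defined by $a_1=\cdots=a_m=0$. It is an affine
space of dimension $2d$. Consider the map
$$\BA^m\times B\to\CP\times\CQ,\qquad
(c,P,Q)\mapsto\bigl(P+c_1Q^q+\cdots+c_mQ^{q^m},\,Q\bigr).$$
It is well defined, since the added terms involve only $\xi^q,\ldots,\xi^{q^r}$.
For $i\le m$, the coefficient of $\xi^{q^i}$ in the new polynomial is $c_i$ plus
a function of $c_1,\ldots,c_{i-1}$ and $b$. So the map is an isomorphism. It does
not change the common roots, and therefore it identifies $\Omega$ with
$\BA^m\times U$, where $U=\Omega\cap B$.

The group $T$ is abelian of order prime to $p$, so
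$H^1(U,T)\iso H^1(\BA^m\times U,T)$ by (E3). Thus our $T$-torsor on $\Omega$ is
pulled back from $U$, and $i_m^*\CG$ is the pull-back of a constructible sheaf
$\CH$ on $B$. By (E3) again, $H^j(Z_m,i_m^*\CG)\simeq H^j(B,\CH)$. This vanishes
for $j>2d$ by (E4).
\end{proof}

\subsection{Self-extensions}

\begin{thm}
\label{vanishing}
Let $M=R\Gamma_c(Y,k)$. Then $\Hom_{D^b(kG)}(M,M[i])=0$ for all $i\ne0$.
\end{thm}

\begin{proof}
We have $M\simeq R\Gamma(\BP^r,\CF)$, and $M^*\simeq R\Gamma(Y,k)[2r]$ by
Poincar\'e duality. The K\"unneth formula and descent along the $G$-torsor
$Y\times\BP^r\to Z$ give
\begin{align*}
R\Hom_{kG}(M,M)&\simeq R\Gamma(G,M^*\otimes_kM)\\
&\simeq R\Gamma\bigl(G,R\Gamma(Y\times\BP^r,\pr_2^*\CF)\bigr)[2r]
\simeq R\Gamma(Z,\CG)[2r].
\end{align*}
The group $H^j(Z,\CG)$ has a filtration by subquotients of the groups
$H^j(Z_m,i_m^!\CG)$. By Lemmas \ref{transverse} and \ref{stratum}, these vanish
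for $j>2m+2d=2r$. This proves the theorem for $i>0$.

Since $G$ acts freely on $Y$, the complex $M$ is perfect
\cite[Proposition 3.5]{DeLu}. As $kG$ is a symmetric algebra, $\Hom(M,M[i])$ is
then dual to $\Hom(M,M[-i])$. This settles the case $i<0$.
\end{proof}

\section{Groups of type $A$}

\begin{quotation}
\noindent{\bf Hypothesis:} {\it From here on, $\BG$ is any split group of type
$A_{n-1}$, and $q$ has order $n$ modulo $\ell$. We write $S$ for the Sylow
$\ell$-subgroup of $T$.}
\end{quotation}

Since $n$ divides $\ell-1$, it is prime to $\ell$. By (\ref{orders}), the group
$S$ is non-trivial and is a Sylow $\ell$-subgroup of $G$. The maps $\hat G\to G$
and $\hat T\to T$ have kernels of order dividing $q-1$. By (\ref{orders}) again,
their images have index prime to $\ell$.

\subsection{Local study}
Let $Y_0=\pi^{-1}(X^{F^n})$ and $y_0=g_0\BU_0$.

\begin{lemma}
\label{local}
\begin{itemize}
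\item[(a)] Every $s\ne1$ in $S$ has centralizer $\BT$ in $\BG$. Hence $C_G(S)=T$
and $N_G(T)=N$.
\item[(b)] The set $X^{F^i}$ is empty for $0<i<n$. The map $g\mapsto gy_0$ is a
bijection $G\to Y_0$, under which $t\in T$ and $F$ act as right multiplication
by $t$ and $\nu$.
\item[(c)] The points of $Y-Y_0$ have stabilizers of order prime to $\ell$ in
$G\times T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $s=\iota(\hat s)$, where $\hat s$ is an $\ell$-element of $\hat T$. Its
eigenvalues $\lambda,\lambda^q,\ldots,\lambda^{q^r}\in\BF_{q^n}$ are distinct,
because $q$ has order $n$ modulo $\ell$. If $\iota(g)$ commutes with $s$, then
$g\hat sg^{-1}=\zeta\hat s$ with $\zeta$ scalar. The order of $\zeta$ divides $n$
and is a power of $\ell$, so $\zeta=1$ and $g\in\hat\BT$. As
$\BG=\iota(\hat\BG)Z(\BG)$, we get $C_\BG(s)=\BT$. Finally, $N_G(T)$ normalizes
$S$, hence also its centralizer $\BT$.

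(b) A point of $X^{F^i}$ is given by $n$ elements of $\BF_{q^i}$, independent
over $\BF_q$, up to a common scalar. So there is none for $i<n$, and there are
$|\GL_n(\BF_q)|/(q^n-1)=|G/T|$ of them for $i=n$. Hence $|Y_0|=|G|$. We have
$y_0t=ty_0$ and $F(y_0)=\nu y_0$. In particular $F^n(y_0)=y_0z$, so $y_0\in Y_0$.

It remains to see that $y_0$ has trivial stabilizer in $G$. An element of that
stabilizer lies in every group
$F^i(g_0\BU_0g_0^{-1})=g_0\dot w^i\BU_0\dot w^{-i}g_0^{-1}$. These groups have
trivial intersection, since every orbit of $w$ on the roots has sum zero and so
contains a negative root.

(c) Suppose that $(g,t)$ has order $\ell$ and fixes $y$. Then $g\ne1$, because
$T$ acts freely. After conjugating in $G$, we may assume that $g\in S$. By the
proof of (a), the fixed points of $g$ on $\BP^r$ are $n$ eigenlines defined over
$\BF_{q^n}$. One of them is $\pi(y)$, so $y\in Y_0$.
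\end{proof}

By Lemma \ref{local} and property (R), the complex $\tilde R\Gamma_c(Y,\CO)$ has
a representative $C$ that fits in a distinguished triangle of the homotopy
category
\begin{equation}
\label{triangle}
C\to\CO G\to J\to C[1],\qquad C^0=\CO G\oplus J^{-1},\qquad
C^i=J^{i-1}\ \ (i\ne0).
\end{equation}
Here $J$ is a complex of projective $\CO(G\times T)$-modules, and
$\CO G=\Ind_{\Delta T}^{G\times T}\CO$. The terms of $C$ are projective over
$\CO G$ and over $\CO T$.

We regard $T$ as acting on the left of $C$, so that $t$ is the pull-back along
$y\mapsto yt$. By (\ref{twist}) and \S\ref{rickard}, the pull-back along $F$ is
represented by an $\CO G$-linear chain map $\Phi:C\to C$ such that
\begin{equation}
\label{semilinear}
t\,\Phi=\Phi\,\nu^{-1}t\nu\qquad(t\in T).
\end{equation}

\subsection{The algebra of $G$-endomorphisms}
Let $E=H^0\End^\bullet_{\CO G}(C)$, and let $\varphi\in E$ be the class of $\Phi$.

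\begin{lemma}
\label{rank}
The complex $\End^\bullet_{\CO G}(C)$ has no cohomology in non-zero degrees, and
$E$ is free of rank $|N|$ over $\CO$.
\end{lemma}

\begin{proof}
Let $M=R\Gamma_c(Y,k)$ and $\hat M=R\Gamma_c(\hat Y,k)$. By (\ref{induced}), the
restriction of $M$ to $\hat G$ is $\hat M\otimes_{k\hat T}kT$. The map
$\hat T\to T$ has kernel of order prime to $\ell$, so $kT$ is projective over
$k\hat T$. The restriction of $M$ is thus a direct summand of a sum of copies of
$\hat M$. Restriction from $D^b(kG)$ to $D^b(k\hat G)$ is faithful, since the
kernel and the index of $\hat G\to G$ are prime to $\ell$. Theorem
\ref{vanishing} now gives $\Hom_{D^b(kG)}(M,M[i])=0$ for $i\ne0$.

So $\End^\bullet_{\CO G}(C)$ is a complex of free $\CO$-modules whose reduction
to $k$ has cohomology only in degree $0$. Its own cohomology is therefore free
and concentrated in degree $0$. The rank of $E$ is the Euler characteristic
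$\langle\chi,\chi\rangle_G$, which is $|N|$ by (\ref{DL}).
\end{proof}

Put $\sigma=\sum_{s\in S}s$ and $I=\ell E+\sigma E$.

\begin{prop}
\label{basis}
The elements $t\varphi^i$, for $t\in T$ and $0\le i<n$, form an $\CO$-basis of
$E$. Moreover, $I$ is a two-sided ideal with $I^2\subset\ell E$, and
$z^{-1}\varphi^n\in1+I$.
\end{prop}

\begin{proof}
For $f\in E$, put
$$\tau(f)=|G|^{-1}\sum_j(-1)^j\Tr(f,H^j_c(Y,K)).$$
This lies in $\CO$: the alternating sum can be computed on the terms of $C$, and
an endomorphism of a projective $\CO G$-module has trace divisible by $|G|$. For
$i>0$, the map $y\mapsto F^i(yt)$ is a Frobenius endomorphism of $Y$, so
$|G|\tau(t\varphi^i)$ is its number of fixed points. From (\ref{DL}) and Lemma
\ref{local}(b), we obtain
\begin{equation}
\label{traces}
\tau(t)=\varepsilon\,\delta_{t,1},\qquad
\tau(t\varphi^i)=0\ \ (0<i<n),\qquad
\tau(t\varphi^n)=\delta_{t,z^{-1}},
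\end{equation}
where $\varepsilon=(-1)^rq^{-nr/2}$. The product $q^{nr/2}$ of $1,q,\ldots,q^r$
reduces modulo $\ell$ to the product of all $n$-th roots of unity, which is
$(-1)^r$. Hence $\varepsilon\equiv1\pmod\ell$.

Consider the Gram matrix with entries
$$\tau(t\varphi^i\cdot t'\varphi^j)=\tau(t\,\nu^it'\nu^{-i}\,\varphi^{i+j}),$$
and cut it into blocks indexed by $0\le i,j<n$. By (\ref{traces}), a block is zero
if $0<i+j<n$, and it is a unit times a permutation matrix if $i+j$ is $0$ or $n$.
Ordering the columns as $j=0,r,r-1,\ldots,1$ makes the matrix block triangular,
so its determinant is a unit. We have $n|T|=|N|$ elements in a free module of
rank $|N|$, and they therefore form a basis.

It follows that $\sigma$ is central in $E$. Since $\sigma^2=|S|\sigma$, we get
$I^2\subset\ell E$. Now write $\varphi^n=\sum_{i<n}c_i\varphi^i$ with
$c_i\in\CO T$. By (\ref{traces}), we have $\tau(tc_0)=\tau(t\varphi^n)$ for all
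$t\in T$, whence $c_0=\varepsilon^{-1}z$. As $\varphi^n$ commutes with $S$, we
have $sc_i=c_i\,\nu^is\nu^{-i}$ for $s\in S$. For $0<i<n$, the endomorphism
$s\mapsto s^{-1}\nu^is\nu^{-i}$ of $S$ is injective by Lemma \ref{local}(a), hence
bijective. So $c_i$ is invariant under multiplication by $S$, that is,
$c_i\in\sigma\CO T$. Thus $\varphi^n\equiv z\pmod I$.
\end{proof}

\subsection{Action of the normalizer}

\begin{prop}
\label{extension}
After removing a contractible direct summand, $C$ extends to a complex $D$ of
$\CO(G\times N)$-modules. The action of $N$ gives an isomorphism $\CO N\iso E$.
\end{prop}

\begin{proof}
By (\ref{semilinear}), the chain map $A=z^{-1}\Phi^n$ commutes with $G$, $T$ and
$\Phi$. The commutative algebra $\CO[A]$ is finite over $\CO$, so it is a product
of local rings. It therefore contains an idempotent $e$ such that $A-1$ is
invertible in $e\CO[A]$ and topologically nilpotent in $(1-e)\CO[A]$. The class
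of $e$ in $E$ is a multiple of that of $A-1$. By Proposition \ref{basis} it is an
idempotent in $I$, and so it is zero. Thus $eC$ is acyclic. By Lemma \ref{split},
it is contractible as a complex of $\CO(G\times T)$-modules.

Put $D=(1-e)C$. Since $-1/n\in\BZ_\ell$, the series
$$\Psi=\Phi\sum_{j\ge0}\binom{-1/n}{j}(A-1)^j$$
converges to an $\CO G$-linear chain endomorphism of $D$. It satisfies
$\Psi^n=\Phi^nA^{-1}=z$ and $t\Psi=\Psi\,\nu^{-1}t\nu$. These relations present
$N$ as an extension of $T$, so we can let $\nu$ act as $\Psi$.

The class of $\Psi$ in $E$ is congruent to $\varphi$ modulo $I$. By Proposition
\ref{basis}, the image $E'$ of $\CO N\to E$ satisfies $E=E'+\ell E+\sigma E$.
Both $\ell$ and $\sigma$ lie in the radical of $\CO T$, so $E'=E$ by Nakayama's
lemma. The map is then bijective, as both sides are free of rank $|N|$.
\end{proof}

\subsection{Brou\'e's conjecture}

\begin{thm}[Bonnaf\'e-Rouquier]
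\label{main}
Let $\BG$ be a connected reductive group of type $A_{n-1}$, split over $\BF_q$,
and let $w$ be a Coxeter element. Suppose that $q$ has order $n$ modulo $\ell$.
Let $S$ be the Sylow $\ell$-subgroup of $T$, and let $b$ be the sum of the block
idempotents of $\CO G$ of positive defect. Then $C_G(S)=T$. The complex
$\tilde R\Gamma_c(Y(\dot w),\CO)$ is homotopy equivalent to the restriction of a
complex of $(\CO Gb,\CO N_G(T))$-bimodules that induces a splendid Rickard
equivalence between $\CO Gb$ and $\CO N_G(T)$.
\end{thm}

\begin{proof}
By \S\ref{reductions}, we may use our choice of $\dot w$. Lemma \ref{local} gives
$C_G(S)=T$ and $N_G(T)=N$. Let $D$ be the complex of Proposition \ref{extension}.

\smallskip
\emph{The terms of $D$.} The index of $T$ in $N$ is prime to $\ell$, so $D^i$ is
a direct summand of $\Ind_{G\times T}^{G\times N}C^i$. By (\ref{triangle}), the
bimodule $D^i$ is projective for $i\ne0$, and $D^0$ is a direct summand of the
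sum of $\Ind_{\Delta T}^{G\times N}\CO$ and a projective bimodule. So all terms
are relatively $\Delta S$-projective $\ell$-permutation modules, projective on
each side. It also follows that the terms of non-zero degree of
$D^*\otimes_{\CO G}D$ and $D\otimes_{\CO N}D^*$ are projective bimodules. By
Lemma \ref{split}, it is now enough to determine the cohomology of these two
complexes.

\smallskip
\emph{The equivalence.} The unit
$\CO N\to D^*\otimes_{\CO G}D\simeq\End^\bullet_{\CO G}(D)$ is a
quasi-isomorphism, by Lemma \ref{rank} and Proposition \ref{extension}. Hence the
functor $\CR=D\otimes_{\CO N}-$ from $D^b(\CO N)$ to $D^b(\CO G)$ is fully
faithful. Group algebras are symmetric, so ${}^*\CR=D^*\otimes_{\CO G}-$ is both
left and right adjoint to $\CR$. There are thus no non-zero morphisms, in either
direction, between the image of $\CR$ and the kernel of ${}^*\CR$.

The cone $M$ of the counit $\CR\,{}^*\CR(\CO G)\to\CO G$ lies in that kernel. So
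the triangle splits, and $\CO G\simeq\CR\,{}^*\CR(\CO G)\oplus M$ as a left
module. There are no non-zero maps between the two summands, so the first one is
$\CO Gb'$ for a central idempotent $b'$. The counit is therefore a
quasi-isomorphism of complexes of bimodules $D\otimes_{\CO N}D^*\to\CO Gb'$.
Moreover $D^*(1-b')={}^*\CR(M)$ is acyclic, so $(1-b')D$ is contractible by Lemma
\ref{split}. We conclude that $b'D$ is homotopy equivalent to $D$ and induces a
splendid Rickard equivalence between $\CO Gb'$ and $\CO N$.

\smallskip
\emph{The equality $b'=b$.} Let $e$ be a block idempotent of $\CO G$. If $eb'=0$,
then $eC$ is contractible, and (\ref{triangle}) shows that $e\CO G$ is projective
over $\CO(G\times T)$. As $T$ has index prime to $\ell$ in $G$, it is projective
over $\CO(G\times G)$. This means that $e$ has defect zero.

Conversely, suppose that $e$ has defect zero. Then $eD=e\CO G\otimes_{\CO G}D$ is
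a complex of projective bimodules, and so is $(eD)^*\otimes_{\CO G}eD$. Up to
homotopy, the latter is a direct summand of $\CO N$. But $\CO N$ has no block of
defect zero, since $S$ is a non-trivial normal $\ell$-subgroup of $N$. So that
summand is zero, $eD$ is acyclic, and $eb'=0$.
\end{proof}

\begin{rem}
Theorem \ref{vanishing}, Lemma \ref{local}(b) and the Gram matrix argument make
no use of the order of $q$ modulo $\ell$. For $\BG=\SL_n$ and every prime
$\ell\ne p$, they show that the derived endomorphism algebra of
$R\Gamma_c(Y,\CO)$ over $\CO G$ is concentrated in degree $0$ and is free over
$\CO T$ with basis $1,\varphi,\ldots,\varphi^{n-1}$.
\end{rem}

\end{document}
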